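\documentclass[12pt,reqno]{amsart}

\newcommand{\ep}{\varepsilon}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\saw}[1]{(\!(#1)\!)}
\newcommand{\sub}[1]{\vspace{3mm}\noindent\textbf{#1}\ }

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title[Brieskorn homology spheres]
      {Floer homology of Brieskorn homology spheres: \\
       an elementary calculation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{57R58, 11F20}
\keywords{Floer homology, Brieskorn spheres, Montesinos knots, Casson
invariant, knot signature, Dedekind sums.}

\begin{document}
\begin{abstract}
N.~Saveliev expressed the instanton Floer homology of a Brieskorn homology
sphere through its Casson invariant and the signature of a Montesinos knot. We
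deduce his formula from the Fintushel--Stern index formula by means of two
telescoping sums. Elementary arithmetic thus replaces both the equivariant
gauge theory and the periodicity theorem of K.~Fr{\o}yshov on which the known
proofs rest.
\end{abstract}

\maketitle

For pairwise coprime positive integers $p,q,r$, the surface $x^p+y^q+z^r=0$
meets the unit sphere of ${\mathbb C}^3$ in the Brieskorn homology sphere
$\Sigma=\Sigma(p,q,r)$. The quotient of $\Sigma$ by complex conjugation is
$S^3$, and the branch set is a Montesinos knot $k=k(p,q,r)$. Write
$I_n(\Sigma)$, $n\in\Z/8$, for the instanton homology groups \cite{F} and
$\lambda(\Sigma)$ for the Casson invariant. We give a short proof of the
following theorem, with which N.~Saveliev \cite{S1}, \cite{S2} answered a
question of M.~Atiyah.

\begin{theorem}\label{main}
For odd $n$, $I_n(\Sigma)=0$. For even $n$, the group $I_n(\Sigma)$ is free
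abelian and
$$\rank I_n(\Sigma)=\frac1{16}\,\bigl(8\lambda(\Sigma)-(-1)^{n/2}\sign k\bigr).$$
\end{theorem}

The conventions are those of \cite{S1}. The grading is that of \cite{FS}, and
the signs are such that $\lambda(\Sigma(2,3,5))=1$ and $\sign k(2,3,5)=-8$.

R.~Fintushel and R.~Stern \cite{FS} listed the generators of the Floer complex
of $\Sigma$ and wrote the index of each one as a trigonometric sum. All the
indices are even (see also Lemma \ref{walk}). Hence the differential is zero,
the odd groups vanish, and the even groups are free. By C.~Taubes' theorem
\cite{T} their ranks add up to $2\lambda(\Sigma)$. The difficulty is to find
how the generators are distributed among the four even degrees, and this is
the content of the next two statements.

\begin{theorem}\label{period}
For every $n$, $\ \rank I_n(\Sigma)=\rank I_{n+4}(\Sigma)$.
\end{theorem}

\begin{theorem}\label{nu}
The number $\nu(\Sigma)=\frac12\sum_{n=0}^3(-1)^{n+1}\rank I_{2n}(\Sigma)$
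equals $\frac18\sign k$.
\end{theorem}

Together they give $\rank I_0+\rank I_2=\lambda(\Sigma)$ and
$\rank I_2-\rank I_0=\frac18\sign k$, and Theorem \ref{main} follows.

Saveliev proved Theorem \ref{nu} by constructing an equivariant Casson
invariant, comparing it with the Casson--Lin invariant of $k$, and establishing
an equivariant version of Taubes' theorem. That approach was developed further
in \cite{CS} and \cite{RS1}. Theorem \ref{period} is stated without proof in
\cite{S1}. It follows from a general theorem of K.~Fr{\o}yshov
\cite[Corollary 3]{Fr}, whose proof uses the $u$--map and Floer's exact
triangle. A recent account of this route to Theorem \ref{main} is
\cite[Section 1]{LLS}.

We use none of these results, and instead sum the Fintushel--Stern formula
directly. The idea is as follows. Each generator is labelled by an integer $e$,
and its index is determined by the midpoint of the $e$-th step of a certain
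walk on $\Z$. The sums that measure the distribution of the indices therefore
telescope along the walk. What is left is built from three terms, one for each
singular fiber, and the term of the fiber of order $p$ depends only on $p$ and
$qr$. The same term thus occurs for $\Sigma(p,qr,1)=S^3$, which has no
generators at all. For Theorem \ref{period}, this comparison determines the
absolute values of the three terms, which is enough. For Theorem \ref{nu}, it
gives a reciprocity law, which identifies them with the contributions of the
three tangles of $k$ to its signature.

Several ingredients are not new. The trigonometric sums of \cite{FS} were put
in elementary form by W.~Neumann and D.~Zagier \cite{NZ} and by T.~Lawson
\cite{L}, see also \cite{Na}, and Lemma \ref{walk} is a result of that kind.
The walk is a symmetrized form of A.~N\'emethi's $\tau$--function \cite{Ne}.
Lemma \ref{count} is a graded version of the lattice point count by which
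$\lambda(\Sigma)$ is found in \cite{FS}; for the use of residues modulo $2pqr$
compare \cite{H}. Proposition \ref{signature} is a form of the Dedekind sum
formulas for the $\bar\mu$--invariant in \cite{N} and \cite{RS2}. All of these
statements are proved below. What we have not found in the literature are the
two summations and the factorization argument of Section 3.

Section 1 states the facts that we quote. Section 2 describes the walk and
counts the generators along it. Theorems \ref{period} and \ref{nu} are proved
in Sections 3 and 4, which are independent of each other.

\section{Classical facts about Brieskorn homology spheres}

Put $(a_1,a_2,a_3)=(p,q,r)$ and $a=pqr$. For $e\in\Z$ define
\begin{gather*}
R(e)=\frac{2e^2}{a}+\rho_1(e)+\rho_2(e)+\rho_3(e),\\
\rho_j(e)=\frac2{a_j}\sum_{u=1}^{a_j-1}\cot\frac{\pi au}{a_j^2}\,
\cot\frac{\pi u}{a_j}\,\sin^2\frac{\pi eu}{a_j}.
\end{gather*}
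The function $\rho_j$ depends only on $a$ and $a_j$. It is even, has period
$a_j$, and vanishes at $0$.

\sub{1. The Floer complex.}
Fix integers $b_j$ with $\sum b_j\,a/a_j=1$. Then
$$\pi_1(\Sigma)=\langle\, g_1,g_2,g_3,z\ |\ z\text{ central},\
g_j^{a_j}=z^{-b_j},\ g_1g_2g_3=1\,\rangle.$$
An irreducible representation $\alpha:\pi_1(\Sigma)\to\SU(2)$ sends $z$ to
$\pm1$. It sends $g_j$ to a matrix with eigenvalues $\exp(\pm\pi i y_j)$, where
$y=(y_1,y_2,y_3)$ lies in the set
$$Q=\{\,(\ell_1/a_1,\ell_2/a_2,\ell_3/a_3)\ |\ \ell_j\in\Z,\
0<\ell_j<a_j\,\}.$$
Write $|y|=y_1+y_2+y_3$. We quote the following from \cite{FS}. The conjugacy
classes of irreducible representations correspond bijectively to the points
$y\in Q$ such that
\begin{gather}
(\ell_1,\ell_2,\ell_3)\equiv(0,0,0)\ \text{ or }\ (b_1,b_2,b_3)\pmod 2,
\label{parity}\\
|y_1-y_2|<y_3<\min\,(y_1+y_2,\ 2-y_1-y_2).\label{triangle}
\end{gather}
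They are non-degenerate, so they form a basis of the Floer complex. The index
of $\alpha$ is
\begin{equation}\label{index}
-3-R_\alpha \pmod 8,\qquad\text{where}\quad R_\alpha=R(a|y|).
\end{equation}
(In the anti-self-dual convention used in \cite{LLS} the index is $R_\alpha$.)
By \cite{T}, the Euler characteristic of the complex is twice the integer
$\lambda(\Sigma)$.

We denote by $N_n$ the number of classes $\alpha$ with
$R_\alpha\equiv n\pmod 8$. A triple $(p,q,r)$ containing $1$ will be called
\emph{degenerate}. For such a triple $\Sigma=S^3$, the knot $k$ is trivial, $Q$
is empty and all $N_n$ vanish, so the three theorems are obvious. Degenerate
triples are nevertheless allowed in our calculations, and play an essential
role in them.

\sub{2. The knot signature.}
Let $p,q,r\ge2$, and let $c_0,\beta_1,\beta_2,\beta_3$ be integers such that
\begin{equation}\label{euler}
c_0=\frac1a+\frac{\beta_1}{a_1}+\frac{\beta_2}{a_2}+\frac{\beta_3}{a_3}.
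\end{equation}
Expand each $a_j/\beta_j$ in any way as a continued fraction
$[c_1,\ldots,c_L]=c_1-1/[c_2,\ldots,c_L]$ with integer entries. Form the
star-shaped tree whose center has weight $-c_0$ and whose $j$-th arm has
weights $-c_1,\ldots,-c_L$, read from the center outward. The corresponding
plumbed 4--manifold $X$ has boundary $\Sigma$, see \cite{NR}. There is a unique
class $w\in H_2(X)$ which is a sum of distinct vertices and satisfies
$w\cdot v\equiv v\cdot v\pmod2$ for every vertex $v$. According to \cite{Sb}
and \cite{N},
\begin{equation}\label{wu}
\sign k=\sign X-w\cdot w.
\end{equation}

\section{The Floer index}

In this section we remove the trigonometry from $R(e)$ and find its symmetries
modulo 8. We then turn sums over representations into sums over the interval
$0<e<a$.

\sub{1. The walk.}
By the Chinese remainder theorem, every integer $e$ has a unique expansion
$$e/a=t+x_1+x_2+x_3,\qquad t\in\Z,\quad a_jx_j\in\Z,\quad 0\le x_j<1.$$
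Let $m$ be the number of non-zero $x_j$, that is, the number of $j$ for which
$a_j$ does not divide $e$. We regard $t$, $m$ and $x=(x_1,x_2,x_3)$ as
functions of $e$. With the notation $\saw0=0$ and $\saw\xi=\xi-1/2$ for
$0<\xi<1$, put
\begin{equation}\label{delta}
\delta(e)=2t+m=\frac{2e}a-2\sum_j\,\saw{x_j}.
\end{equation}
The walk is the sequence of integers $S(0)=0$,
$S(e)=\delta(1)+\cdots+\delta(e)$.

\begin{lemma}\label{walk}
For $e\ge1$ one has $R(e)=S(e-1)+S(e)$. For every $e$, the number $R(e)$ is an
integer of the same parity as $m(e)$.
\end{lemma}

\begin{proof}
Eisenstein's formula states that, for integers $0\le\ell<n$,
$$\frac1n\sum_{u=1}^{n-1}\cot\frac{\pi u}n\,\sin\frac{2\pi\ell u}n
=-2\,\saw{\ell/n}.$$
Take $n=a_j$ and $\ell=a_jx_j$, and replace $u$ by $ua/a_j$. Since
$\ell a/a_j\equiv e\pmod{a_j}$, we get
$$\frac1{a_j}\sum_{u=1}^{a_j-1}\cot\frac{\pi au}{a_j^2}\,
\sin\frac{2\pi eu}{a_j}=-2\,\saw{x_j}.$$
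The identities $e^2-(e-1)^2=e+(e-1)$ and
$$2\cot\theta\,\bigl(\sin^2e\theta-\sin^2(e-1)\theta\bigr)
=\sin2e\theta+\sin2(e-1)\theta$$
now give $R(e)-R(e-1)=\delta(e)+\delta(e-1)$. As $R(0)=\delta(0)=0$, the first
claim follows by induction. The second follows from it, because
$\delta\equiv m\pmod2$ and both $R$ and $m$ are even functions.
\end{proof}

For $y\in Q$ we have $m(a|y|)=3$. So every $R_\alpha$ is odd and every index
\eqref{index} is even. The groups $I_0,I_2,I_4,I_6$ are therefore free of ranks
$N_5,N_3,N_1,N_7$, respectively, and
\begin{equation}\label{total}
N_1+N_3+N_5+N_7=2\lambda(\Sigma).
\end{equation}

Let $E_n$ be the set of integers $0<e<a$ with $m(e)=n$. The inequalities
$0<e/a<1$ force $-m<t\le0$. Thus $E_0$ is empty, and the steps of the walk for
$0<e<a$ are as follows:
\begin{equation}\label{table}
\begin{array}{c|c|cc|ccc}
 & E_1 & \multicolumn{2}{c|}{E_2} & \multicolumn{3}{c}{E_3}\\ \hline
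t      & 0 & 0 & -1 & 0 & -1 & -2\\
\delta & 1 & 2 & 0  & 3 & 1  & -1
\end{array}
\end{equation}

\sub{2. Reflections.}
Put $\tau_j(e)=e-2ax_j$. If $x_j\ne0$, then $\tau_j$ replaces $x_j$ by $1-x_j$
and $t$ by $t-1$, and keeps the other two coordinates of $x$. Hence $\tau_j$
induces an involution of $\Z/2a$.

\begin{lemma}\label{reflect}
The residue of $R(e)$ modulo $8$ depends only on $e$ modulo $2a$, and is
preserved by each $\tau_j$. For any function $f:\Z/8\to{\mathbb C}$ and any
$j$,
$$\sum_{E_2}\,(-1)^t f(R)=0\qquad\text{and}\qquad
\sum_{E_3}\,(-1)^t\,\saw{x_j}\,f(R)=0.$$
\end{lemma}

\begin{proof}
We have $R(e+2a)-R(e)=8(e+a)$. The integer $e-ax_j$ is divisible by $a_j$, and
$ax_j$ is divisible by $a_l$ for $l\ne j$. So $\tau_j(e)\equiv\pm e$ modulo
each of $a_1,a_2,a_3$, and
$$R(e)-R(\tau_j(e))=\frac2a\,\bigl(e^2-(e-2ax_j)^2\bigr)
=8x_j(e-ax_j)\in8\Z.$$

Both summands in the lemma are therefore functions on $\Z/2a$. They are even
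functions, since $e\mapsto-e$ replaces $t$ by $-t-m$ and $\saw{x_j}$ by
$-\saw{x_j}$. So each sum is half the sum over all residues modulo $2a$ with
the given value of $m$. In the latter sum the terms at $e$ and $\tau_l(e)$
cancel. Here $l$ is the least index with $x_l\ne0$ for the first sum, and a
fixed index other than $j$ for the second.
\end{proof}

\sub{3. Counting the representations.}
The next lemma is our only use of the conditions \eqref{parity} and
\eqref{triangle}.

\begin{lemma}\label{count}
For any function $f:\Z/8\to{\mathbb C}$,
$$4\sum_\alpha f(R_\alpha)=\sum_{E_3}f(R)-4\sum_{E_3,\ t=-2}f(R).$$
\end{lemma}

\begin{proof}
The Klein four-group acts on $Q$ by replacing two of the coordinates $y_j$ by
$1-y_j$. Modulo 2, this adds to $(\ell_1,\ell_2,\ell_3)$ one of the vectors
$0$, $(a_1,a_2,0)$, $(a_1,0,a_3)$, $(0,a_2,a_3)$. These are distinct because at
most one $a_j$ is even, and they form the kernel of the map
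$\ell\mapsto\sum\ell_j\,a/a_j$ from $(\Z/2)^3$ onto $\Z/2$. The two vectors in
\eqref{parity} represent the two cosets of this kernel. Hence each orbit has
four points, exactly one of which satisfies \eqref{parity}.

Condition \eqref{triangle} says that $|y'|<2$ for all four points $y'$ in the
orbit of $y$. The number $|y'|$ is never an integer. Two distinct points of an
orbit satisfy $|y'|+|y''|=2+2y'_j<4$ for some $j$. Thus an orbit either
corresponds to a representation and has no point with $|y'|>2$, or does not and
has exactly one such point. By Lemma \ref{reflect}, $R(a|y|)$ is constant
modulo 8 on each orbit. Therefore
$$4\sum_\alpha f(R_\alpha)=\sum_{y\in Q}f(R(a|y|))
-4\sum_{y\in Q,\ |y|>2}f(R(a|y|)).$$

Finally, $e\mapsto x(e)$ is a bijection $E_3\to Q$, and
$t=-\lfloor|x|\rfloor$. Put $y=x$ if $t=0$ or $-2$, and $y=(1,1,1)-x$ if
$t=-1$. The last operation permutes the points with $1<|x|<2$, so $e\mapsto y$
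is again a bijection $E_3\to Q$. It satisfies $a|y|\equiv\pm e\pmod{2a}$, and
$|y|>2$ exactly when $t=-2$.
\end{proof}

\section{The periodicity}

In this section we prove Theorem \ref{period}, which says that $N_1=N_5$ and
$N_3=N_7$. Let $\zeta=(1+i)/\sqrt2$, a primitive eighth root of unity, and
consider
$$Z=\sum_{e\in\Z/2a}2^{-m(e)/2}\,\zeta^{R(e)}.$$
We first express $Z$ through the numbers $N_n$. Then we find $|Z|$ by
factoring $Z$ as one factors a Gauss sum.

\sub{1. The first telescoping sum.}
We add up the increments of $i^{S(e)}$.

\begin{proposition}\label{Z}
$Z=(1+i)\,\bigl(1-2(N_1-N_5)-2i(N_3-N_7)\bigr)$.
\end{proposition}

\begin{proof}
Let $A_n$ be the sum of $\zeta^R$ over $E_n$, and let $B$ be the part of $A_3$
with $t=-2$. Since $R$ and $m$ are even functions and $R(a)=2a$,
$$Z=1+i^a+\sqrt2\,A_1+A_2+A_3/\sqrt2.$$
By Lemma \ref{walk}, $2S(e)=R+\delta$ and $2S(e-1)=R-\delta$, so that
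$$i^{S(e)}-i^{S(e-1)}=2i\sin(\pi\delta/4)\,\zeta^R.$$
Sum this over $0<e<a$ and divide by $i$. As $S(a-1)=(R(a)-\delta(a))/2=a-1$,
the left side becomes $i-i^a$. By \eqref{table}, the factor
$2\sin(\pi\delta/4)$ equals $\sqrt2$ on $E_1$ and $1+(-1)^t$ on $E_2$. On $E_3$
it equals $\sqrt2$, except that it is $-\sqrt2$ when $t=-2$. The terms with
$(-1)^t$ cancel by Lemma \ref{reflect}, and we obtain
$$i-i^a=\sqrt2\,A_1+A_2+\sqrt2\,(A_3-2B).$$
Subtracting this from the formula for $Z$ gives $Z=1+i-(A_3-4B)/\sqrt2$. It
remains to note that, by Lemma \ref{count},
\[
A_3-4B=4\sum_\alpha\zeta^{R_\alpha}
=4\zeta\,\bigl((N_1-N_5)+i(N_3-N_7)\bigr).\qedhere
\]
\end{proof}

\sub{2. Factorization.}
Proposition \ref{Z} shows that $Z=1+i$ for every degenerate triple. This
determines the absolute value of $Z$ for all triples.

\begin{proposition}\label{norm}
$|Z|=\sqrt2$.
\end{proposition}

\begin{proof}
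We may assume that $q$ and $r$ are odd. Then $\Z/2a=C_1\oplus C_2\oplus C_3$,
where the summands are generated by $qr$, $2pr$ and $2pq$. Let $e=e_1+e_2+e_3$
with $e_j\in C_j$. For $l\ne j$, the integer $e_l$ is divisible by $a_j$, and
$e_je_l$ is divisible by $2a$. It follows that
$$m(e)=\sum_j m(e_j)\qquad\text{and}\qquad
R(e)\equiv\sum_jR(e_j)\pmod 8.$$
Hence $Z=Z_1Z_2Z_3$, where $Z_j$ is the sum of $2^{-m/2}\zeta^R$ over $C_j$.

On $C_j$ we have $R(e)=2e^2/a+\rho_j(e)$, and $m(e)$ is $0$ or $1$ according as
$a_j$ divides $e$ or not. So each $Z_j$ depends only on $a$ and $a_j$. The
terms of $Z_j$ with $m=1$ come in pairs $\pm e$. Since $R$ is odd for them,
each pair contributes $\sqrt2\,\zeta^R=\pm1\pm i$. The other terms are $1$,
from $e=0$, and $i^a$, from $e=a$, and the latter occurs only in $Z_1$. Thus
the $Z_j$ are Gaussian integers, and $Z_2\equiv Z_3\equiv1$ modulo $1+i$.

For a degenerate triple, $Z_1Z_2Z_3$ is the Gaussian prime $1+i$. As this prime
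divides neither $Z_2$ nor $Z_3$, we get
$$|Z_1|=\sqrt2,\qquad|Z_2|=|Z_3|=1.$$
An arbitrary triple $(p,q,r)$ shares its factor $Z_1$ with $(p,qr,1)$, its
factor $Z_2$ with $(pr,q,1)$, and its factor $Z_3$ with $(pq,1,r)$. So the same
equalities hold for it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{period}]
The two propositions give
$$\bigl(1-2(N_1-N_5)\bigr)^2+4(N_3-N_7)^2=1.$$
Hence $N_3=N_7$, and $N_1-N_5$ is $0$ or $1$. It cannot be $1$, because the sum
\eqref{total} is even.
\end{proof}

\section{The invariant $\nu$}

In this section we prove Theorem \ref{nu} by showing that $8\nu(\Sigma)$ and
$\sign k$ are given by the same formula. Let $\ep\in\{0,1\}$ be the residue of
$a$ modulo 2. For coprime non-zero integers $u,v$ with $u>0$, put
$$h(u,v)=2\sum_{l=1}^{u-1}\Bigl(1-\frac lu\Bigr)\,
(-1)^{l+\lfloor lv/u\rfloor},\qquad h(-u,v)=-h(u,v).$$
The function $h$ is odd in each variable and has period $2u$ in $v$, and
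$h(1,v)=0$.

\sub{1. The second telescoping sum.}
This time we use the increments of $s(e)=(-1)^{S(e)}$.

\begin{proposition}\label{nuformula}
$8\nu(\Sigma)=-1+\ep/a-\sum_jh(a_j,a/a_j)$.
\end{proposition}

\begin{proof}
Apply Lemma \ref{count} to a function with $f(R)=(-1)^{(R+3)/2}$ for odd $R$.
The left side is $4(N_1-N_3+N_5-N_7)=-8\nu(\Sigma)$. On $E_3$ we have
$R+3=2S(e)-2t$, so $f(R)=(-1)^ts(e)$. The coefficient of $s(e)$ on the right
side is therefore $1,-1,-3$ for $t=0,-1,-2$. By \eqref{table} this is
$\delta-2$. Substitute \eqref{delta} for $\delta$. The terms with $\saw{x_j}$
cancel by Lemma \ref{reflect}, and so
$$-8\nu(\Sigma)=\sum_{E_3}2\,(e/a-1)\,s(e).$$
The difference $s(e)-s(e-1)$ equals $2s(e)$ on $E_1\cup E_3$ and vanishes on
$E_2$. Summation by parts gives
\begin{equation}\label{abel}
\begin{split}
-8\nu(\Sigma)+\sum_{E_1}2\,(e/a-1)\,s(e)
&=\sum_{e=1}^{a}\,(e/a-1)\bigl(s(e)-s(e-1)\bigr)\\
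&=1-\frac1a\sum_{e=0}^{a-1}s(e).
\end{split}
\end{equation}
We evaluate the two remaining sums by means of the congruence
$$S(e)\equiv m(1)+\cdots+m(e)=\sum_j\bigl(e-\lfloor e/a_j\rfloor\bigr)
\pmod 2.$$

The set $E_1$ consists of the numbers $la/a_j$ with $0<l<a_j$. Take $j=1$, say.
Since $qr+q+r$ is odd, $S(lqr)\equiv l+\lfloor lqr/p\rfloor\pmod2$. Hence the
sum over $E_1$ in \eqref{abel} equals $-\sum_jh(a_j,a/a_j)$.

The last sum in \eqref{abel} equals $\ep$. Indeed, if $a$ is even, then
$S(e)+S(a-1-e)\equiv3a-\sum a/a_j$ is odd, and the terms cancel in pairs. If
$a$ is odd, then $e-\lfloor e/a_j\rfloor$ has the parity of the remainder of
$e$ modulo $a_j$. By the Chinese remainder theorem the sum is then
$\prod_j\sum_{u=0}^{a_j-1}(-1)^u=1$.
\end{proof}

For example, the values of $h(a_j,a/a_j)$ are $1,2,4$ for $\Sigma(2,3,5)$ and
$-1,-2,-6$ for $\Sigma(2,3,7)$, which gives $\nu=-1$ and $\nu=1$.

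For the degenerate triple $(u,v,1)$ we have $\nu=0$, and Proposition
\ref{nuformula} becomes a reciprocity law of Dedekind type:
\begin{equation}\label{recip}
h(u,v)+h(v,u)=\frac{\ep}{uv}-\sgn(uv),\qquad\ep\equiv uv\pmod2.
\end{equation}
Both sides are odd in $u$ and in $v$, so \eqref{recip} holds for all coprime
non-zero $u$ and $v$.

\sub{2. The signature of $k(p,q,r)$.}
It remains to apply \eqref{recip} along the arms of a suitable plumbing tree.

\begin{proposition}\label{signature}
If $p,q,r\ge2$, then $\sign k=-1+\ep/a-\sum_jh(a_j,a/a_j)$.
\end{proposition}

\begin{proof}
We first choose the tree. The congruence $\beta_j\,a/a_j\equiv-1\pmod{a_j}$ has
two solutions with $|\beta_j|<a_j$. For odd $a_j$ take the even one. For even
$a_j$ take the one for which the congruence holds modulo $2a_j$. Then
\eqref{euler} defines an integer $c_0$. If some $a_j$ is even, then
$c_0a=1+\sum_l\beta_l\,a/a_l$ is divisible by $2a_j$, so $c_0$ is even.

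The numerator and denominator of $a_j/\beta_j-\ep$ have opposite parity. Such a
fraction lies at distance less than 1 from an even integer, and the reciprocal
of the difference, if defined, is a fraction of the same kind with a smaller
denominator. Repeating this step, we get
$$a_j/\beta_j=[c_1,\ldots,c_L],\qquad c_1\equiv\ep\pmod2,\qquad
c_2,\ldots,c_L\ \text{ even}.$$
No $c_n$ with $n\ge1$ is zero, since each is within 1 of a number of absolute
value greater than 1. The parities show that $w$ is $\ep$ times the central
vertex, so $w\cdot w=-\ep c_0$.

Consider the $j$-th arm, and let $d_n/d'_n=[c_1,\ldots,c_n]$ be its
convergents. Thus $(d_0,d_1)=(1,c_1)$ and $(d'_0,d'_1)=(0,1)$, both sequences
obey the recursion $d_n=c_nd_{n-1}-d_{n-2}$, and
\begin{equation}\label{det}
d_{n-1}d'_n-d_nd'_{n-1}=1.
\end{equation}
By induction, $|d_n|\ge|d_{n-1}|\ge1$, while $d_{n-1}d_n\equiv\ep$ and
$d'_n\equiv n\pmod2$. Dividing \eqref{det} by $d_{n-1}d_n$ and summing, we find
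that $\beta_j/a_j=\sum_{n=1}^L1/(d_{n-1}d_n)$.

The $d_n$ are the leading principal minors of the negative of the intersection
matrix of the arm. So the arm has signature $-\sum_n\sgn(d_{n-1}d_n)$. The
projection of the central vertex orthogonal to the three arms has square
$-c_0+\sum\beta_j/a_j=-1/a$, and contributes $-1$ to $\sign X$. Now \eqref{wu}
and \eqref{euler} give
$$\sign k=-1+\frac\ep a+\sum_{\text{arms}}\ \sum_{n=1}^L
\Bigl(\frac\ep{d_{n-1}d_n}-\sgn(d_{n-1}d_n)\Bigr).$$
By \eqref{recip}, the $n$-th term of the inner sum is
$h(d_n,d_{n-1})+h(d_{n-1},d_n)$. We have $h(d_0,d_1)=0$. For $n\ge2$ we have
$h(d_{n-1},d_n)=-h(d_{n-1},d_{n-2})$, because $c_n$ is even. Hence the inner
sum equals $h(d_L,d_{L-1})$.

Write $(d_L,d'_L)=\pm(a_j,\beta_j)$ and, with the same sign,
$(d_{L-1},d'_{L-1})=\pm(d,d')$. Then $h(d_L,d_{L-1})=h(a_j,d)$, and
$d\beta_j-a_jd'=1$ by \eqref{det}. We claim that
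$$d\equiv-a/a_j\pmod{2a_j}.$$
If $a_j$ is odd, this holds modulo $a_j$ by the choice of $\beta_j$, and modulo
2 because both sides have the parity of $\ep$. If $a_j$ is even, then $\beta_j$
is odd and so $d'$ is even. Thus $d\beta_j\equiv1\pmod{2a_j}$, and the claim
again follows from the choice of $\beta_j$. Therefore
$h(a_j,d)=-h(a_j,a/a_j)$, as required.
\end{proof}

Propositions \ref{nuformula} and \ref{signature} prove Theorem \ref{nu}, and
with it Theorem \ref{main}.

\end{document}
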